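\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp asymptotics in the confined Stark effect]{A normal form and sharp Weyl asymptotics for the low-lying states in the confined Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

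\begin{abstract}
We study the Dirichlet operator $-h^2\Delta+x_1$ on a bounded domain with positive curvature at the minimum of the potential. In the plane we show that, for any $\delta>0$, all eigenvalues within $h^\delta$ of this minimum are given modulo $\Oc(h^\infty)$ by one power series in the Airy and harmonic oscillator levels. We deduce a Weyl law with a sharp remainder that is uniform in the energy, and we compute the second term in Read's asymptotics for the Riesz means. The sharp remainder at energies of order $h^{2/3}$ holds in every dimension. The normal form and the uniform law do so under a non-resonance condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=n+1\geq2$, be open and bounded, and impose Dirichlet conditions on
\begin{equation*}
\Lc_h=-h^2\Delta+x_1\quad\text{in }L^2(\Omega).
\end{equation*}
We assume that $x_1$ attains its minimum over $\overline\Omega$ at a single point $X_0$, and we normalise this minimum to be $0$. Near $X_0$ the domain is assumed smooth, with principal curvatures $\kappa_1,\dots,\kappa_n>0$ at $X_0$. For $d=2$ we denote the curvature at $X_0$ by $\kappa_0$.

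For $d=2$ and fixed $j$, Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer \cite{CKPRS} proved that
\begin{equation}\label{eq:ckprs}
\lambda_j(\Lc_h)=z_1h^{2/3}+(2j-1)\sqrt{\kappa_0/2}\,h+\Oc(h^{4/3}),
\end{equation}
where $-z_k$ are the zeros of the Airy function. They also remarked that a full expansion can be found for fixed $j$. A version of \eqref{eq:ckprs} beyond the plane is due to Fahs \cite{Fahs}. The two terms come from an Airy operator in the normal direction and a harmonic oscillator along the boundary.

Read \cite{Read} went beyond a fixed number of eigenvalues and studied the Riesz means $\Tr(\Lc_h-\Lambda)_-^\gamma$. For $\gamma=0$ this is the number $N(\Lc_h,\Lambda)$ of eigenvalues below $\Lambda$. Put
\begin{equation*}
S_\gamma(h,\Lambda)=K_\gamma h^{-n}\sum_{k\geq1}(\Lambda-z_kh^{2/3})_+^{\gamma+n},\qquad
K_\gamma=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+n+1)\prod_i\sqrt{2\kappa_i}}.
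\end{equation*}
In this notation, \cite[Theorem 1.1]{Read} says that for $d=2$
\begin{equation}\label{eq:read}
\Tr(\Lc_h-\Lambda)_-^\gamma=(1+o(1))\,S_\gamma(h,\Lambda)\quad\text{as }h\to0_+,
\end{equation}
if $\Lambda=\mu h^{2/3}$ with $\mu>z_1$, or $\Lambda=z_1h^{2/3}+\mu h^\alpha$ with $\mu>0$ and $\alpha\in(2/3,1)$. At a fixed energy $\Lambda$ one has instead Weyl's law (see \cite{Frank}),
\begin{equation}\label{eq:weyl}
\lim_{h\to0_+}h^d\Tr(\Lc_h-\Lambda)_-^\gamma=L^{\mathrm{cl}}_{\gamma,d}\int_\Omega(\Lambda-x_1)_+^{\gamma+d/2}\dd x,
\end{equation}
with $L^{\mathrm{cl}}_{\gamma,d}=(4\pi)^{-d/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+d/2)$. A second term in \eqref{eq:weyl} is known for smooth domains, under an assumption on periodic billiard trajectories when $\gamma=0$; see Ivrii \cite{Ivrii}.

To our knowledge, \eqref{eq:read} is the best available result on the number of low-lying states. We determine its remainder and its second term, and we give one formula that interpolates between \eqref{eq:read} and \eqref{eq:weyl}.

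\subsection{Main results}

Parametrise $\partial\Omega$ near $X_0$ by $X(s)$, $s\in\R^n$, so that $X(0)=X_0$ and the vectors $\partial_iX(0)$ are orthonormal principal directions. With $\mathbf n(s)$ the outward unit normal, we use the tubular coordinates
\begin{equation*}
\tau(s,t)=X(s)-t\,\mathbf n(s).
\end{equation*}
For $d=2$ we take $s$ to be arc length, and $\kappa_0',\kappa_0''$ are the derivatives of the curvature at $s=0$. We write $\omega_i=\sqrt{\kappa_i/2}$ and $Q(s)=\sum_i\omega_i^2s_i^2$. Some statements assume that
\begin{equation}\label{eq:NR}\tag{NR}
\omega_1,\dots,\omega_n\text{ are linearly independent over }\mathbb Q .
\end{equation}
\emph{In the plane this condition always holds.} Finally, we compare $\Omega$ with the paraboloid $\Omega_0=\{(x_1,y):x_1>Q(y)\}$ through
\begin{equation*}
W_\gamma(\Lambda)=L^{\mathrm{cl}}_{\gamma,d}\Big(\int_\Omega(\Lambda-x_1)_+^{\gamma+d/2}\dd x-\int_{\Omega_0}(\Lambda-x_1)_+^{\gamma+d/2}\dd x\Big).
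\end{equation*}

\begin{theorem}\label{thm:trace}
Let $d\geq2$ and $\gamma\geq0$.
\begin{enumerate}[\rm(i)]
\item Let $\mu_0>z_1$. As $h\to0_+$, uniformly for $z_1h^{2/3}+h\leq\Lambda\leq\mu_0h^{2/3}$,
\begin{equation*}
\Tr(\Lc_h-\Lambda)_-^\gamma=S_\gamma(h,\Lambda)+\Oc\big(h^{1-n}(\Lambda-z_1h^{2/3})^{\gamma+n-1}\big).
\end{equation*}
\item Assume \eqref{eq:NR}. For every $M\geq2$ there are $\Lambda_0,C>0$ such that, for all $h>0$ and $0<\Lambda\leq\Lambda_0$,
\begin{equation*}
\Big|\Tr(\Lc_h-\Lambda)_-^\gamma-S_\gamma(h,\Lambda)-\frac{W_\gamma(\Lambda)}{h^d}\Big|\leq C\Big(\frac{\Lambda^{\gamma+n+1/2}}{h^n}+\frac{\Lambda^M}{h^d}\Big).
\end{equation*}
\item Assume \eqref{eq:NR} and let $\delta>0$. As $h\to0_+$, uniformly for $h^{2/3}\leq\Lambda\leq h^\delta$,
\begin{align*}
\Tr(\Lc_h-\Lambda)_-^\gamma={}&\frac{L^{\mathrm{cl}}_{\gamma,d}}{h^d}\int_\Omega(\Lambda-x_1)_+^{\gamma+d/2}\dd x\\
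&-\frac{K_\gamma\Lambda^{\gamma+n}}{4h^n}\Big(1+\Oc\big(h^{2/3}\Lambda^{-1}+\Lambda^{1/2}\big)\Big).
\end{align*}
\end{enumerate}
\end{theorem}

Part (i) replaces the $o(1)$ in \eqref{eq:read} by $\Oc(h^{1/3})$ and $\Oc(h^{1-\alpha})$ in the two regimes, in every dimension. In the plane it counts the eigenvalues up to $\Oc(1)$. This is optimal, because $N$ is an integer and $S_0$ is continuous. Part (ii) has relative error $\Oc(h/\Lambda)$ throughout $2z_1h^{2/3}\leq\Lambda\leq h^\delta$. Part (iii) is a two-term Weyl law for $h^{2/3}\ll\Lambda\leq h^\delta$, and it needs no further assumption on the billiard flow. We do not obtain a sharp remainder when $\Lambda$ tends to zero more slowly than every power of $h$.

Behind parts (ii) and (iii) is a description of each individual eigenvalue. For $k\in\N$ and $m\in\N^n$, where $\N=\{1,2,\dots\}$, put
\begin{equation*}
a_k=z_kh^{2/3},\qquad\beta(m)=\big((2m_i-1)\omega_ih\big)_{i=1}^n .
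\end{equation*}
We write $|\beta|=\sum_i\beta_i$. In a formal power series $F(a,\beta,h^2)$ we give $a$ and $\beta_i$ degree one and $h^2$ degree three. We denote by $F_M$ the sum of the terms of degree less than $M$.

\begin{theorem}\label{thm:eigen}
Assume \eqref{eq:NR}. There is a formal power series $F$ with $F_2=a+|\beta|$ and the following property. For every integer $M\geq2$ there are $\Lambda_0,C>0$ such that, if the numbers
\begin{equation}\label{eq:nu}
\nu_{k,m}=F_M(a_k,\beta(m),h^2),\qquad a_k+|\beta(m)|\leq2\Lambda_0,
\end{equation}
are arranged as $\nu_1\leq\nu_2\leq\cdots$, then
\begin{equation*}
|\lambda_j(\Lc_h)-\nu_j|\leq C\lambda_j(\Lc_h)^M
\end{equation*}
for all $h>0$ and all $j$ with $\lambda_j(\Lc_h)<\Lambda_0$. For $d=2$,
\begin{equation}\label{eq:F3}
F_3=a+\beta+\frac{\kappa_0}{3}a\beta+\eta\beta^2,\qquad
\eta=\frac{\kappa_0''}{16\kappa_0^2}-\frac{5(\kappa_0')^2}{48\kappa_0^3}-\frac{\kappa_0}{16}.
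\end{equation}
\end{theorem}

Thus all eigenvalues below $h^\delta$ are determined modulo $\Oc(h^\infty)$. In particular, the error in \eqref{eq:ckprs} equals $\frac{\kappa_0}{3}z_1(2j-1)\sqrt{\kappa_0/2}\,h^{5/3}+\Oc(h^2)$. Our last result is the second term in \eqref{eq:read}. It oscillates for $\gamma\leq1$, and for $\gamma\geq1$ it involves two derivatives of the curvature.

\begin{theorem}\label{thm:second}
Let $d=2$ and $\gamma,\mu>0$. Put $\varepsilon=\sqrt{2\kappa_0}\,h^{1/3}$ and $E_k=\mu-z_k$, and let $q_k\in(0,1]$ be congruent to $E_k/\varepsilon+1/2$ modulo $1$. Then, as $h\to0_+$,
\begin{multline*}
h^{-2\gamma/3}\Tr(\Lc_h-\mu h^{2/3})_-^\gamma\\
=\sum_{z_k<\mu}\Big(\frac{E_k^{\gamma+1}}{(\gamma+1)\varepsilon}+\varepsilon^\gamma\zeta(-\gamma,q_k)-\varepsilon D_k\Big)+o\big(\varepsilon^{\min\{\gamma,1\}}\big),
\end{multline*}
where $\zeta$ is the Hurwitz zeta function and
\begin{equation*}
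D_k=\frac{\gamma E_k^{\gamma-1}}{24}+\frac{z_kE_k^{\gamma+1}}{6(\gamma+1)}+\frac{\eta E_k^{\gamma+2}}{\kappa_0(\gamma+1)(\gamma+2)}.
\end{equation*}
\end{theorem}

Theorem \ref{thm:eigen} is a boundary analogue of the quantum Birkhoff normal form for a potential well, due to Sj\"ostrand \cite{Sj}, Bambusi, Graffi and Paul \cite{BGP}, and Charles and V\~u Ng\d{o}c \cite{CV}. The form of our error term and the formal treatment of the tangential variables follow \cite{CV}. Those works conjugate the operator by unitary transformations, which here would have to respect the Dirichlet condition. We use no conjugation. Instead we join $\Lc_h$ to a separable operator by a path along which the eigenvalues near $\Lambda$ hardly move, and we prove this with a virial identity adapted to the boundary. The use of a path goes back to Moser \cite{Moser}. Virial identities and the Hellmann--Feynman formula were combined in formal perturbation theory by Swenson and Danforth \cite{SD}. Our identity is an operator-valued form of the third-order equation for products of solutions of a Sturm--Liouville equation; see \cite{GD}.

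Section \ref{sec:nf} constructs the path and derives a normal form for the counting function. Theorem \ref{thm:trace} is proved in Section \ref{sec:trace}, and Theorems \ref{thm:eigen} and \ref{thm:second} in Section \ref{sec:eigen}.

\section{Normal form for the counting function}\label{sec:nf}

Since $\Omega\subset\{x_1>0\}$, domain monotonicity gives $\Lc_h\geq z_1h^{2/3}$. In this section we therefore fix an integer $M\geq2$ and assume that
\begin{equation}\label{eq:range}
h^{2/3}\leq\Lambda\leq\Lambda_0,
\end{equation}
where $\Lambda_0\leq1$ is small, depending on $\Omega$ and $M$. Constants never depend on $h$, $\Lambda$, the index of an eigenvalue, or the path parameter $\theta$ introduced below.

In tubular coordinates the Euclidean metric is $\mathrm dt^2+\sum G_{ij}\,\mathrm ds_i\,\mathrm ds_j$. Conjugation by $(\det G)^{1/4}$ turns $\Lc_h$, near $X_0$, into
\begin{equation*}
-h^2\partial_t^2-h^2\sum_{i,j}\partial_{s_i}G^{ij}\partial_{s_j}+\tau_1+h^2U
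\end{equation*}
acting with Lebesgue measure. Here $U$ is smooth and real, and
\begin{equation}\label{eq:taylor}
G^{ij}=\delta_{ij}+\Oc(|s|+t),\qquad\tau_1=t+Q(s)+\Oc(|s|^3+t|s|^2).
\end{equation}
On $\R^d_+=\{(s,t):t>0\}$, with Dirichlet conditions, we define
\begin{gather*}
B=-h^2\Delta_s+Q(s),\qquad H_0=-h^2\partial_t^2+t+B,\qquad H_1=H_0+T,\\
T=-h^2\sum_{i,j}\partial_{s_i}\chi(G^{ij}-\delta_{ij})\partial_{s_j}+\chi(\tau_1-t-Q+h^2U).
\end{gather*}
The cut-off $\chi\in C_0^\infty(\R^d;[0,1])$ equals $1$ near the origin. By \eqref{eq:taylor} and $B\geq h\sum\omega_i$, we can fix its support so small that
\begin{equation}\label{eq:T}
\pm T\leq\tfrac12(t+B).
\end{equation}
The eigenvalues of $H_0$ are $a_k+|\beta(m)|$. The first step is a standard Agmon argument, as in \cite{CKPRS}, which we apply to a whole spectral subspace.

\begin{lemma}\label{lem:loc}
There are $\Lambda_1,c_1>0$ such that, for small $h$ and $\Lambda\leq\Lambda_1$,
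\begin{equation*}
N(H_1,\Lambda-e^{-c_1/h})\leq N(\Lc_h,\Lambda)\leq N(H_1,\Lambda+e^{-c_1/h}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $H\geq0$ be either operator, with potential $V$. Let $\phi$ be a cut-off equal to $1$ near $X_0$ and supported where the two operators are identified. Take a smooth $\Phi\geq0$ that vanishes near $X_0$ and equals $c_1$ on $\supp(1-\phi)$. For small $c_1,\Lambda_1,h$ we can arrange that $V-|\nabla\Phi|^2\geq2\Lambda_1$ on $\supp\Phi$ and $V\geq-\Lambda_1$ everywhere. Gradients are measured in the metric of $H$.

Let $\mathcal E$ be the spectral subspace of $H$ below $\Lambda$, and let $R$ be the maximum of $\|e^{\Phi/h}\psi\|$ over unit vectors $\psi\in\mathcal E$. Since $H\psi\in\mathcal E$ and $\|H\psi\|\leq\Lambda_1$, Agmon's identity for a maximiser gives
\begin{align*}
\Lambda_1R^2\geq\re\langle e^{2\Phi/h}\psi,H\psi\rangle&\geq\int(V-|\nabla\Phi|^2)e^{2\Phi/h}|\psi|^2\\
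&\geq2\Lambda_1(R^2-1)-\Lambda_1.
\end{align*}
Hence $R^2\leq3$. For every unit $\psi\in\mathcal E$, both $\psi$ and $H\psi$ are therefore $\Oc(e^{-c_1/h})$ in $L^2(\supp(1-\phi))$. The energy of $\phi\psi$ is $\re\langle\phi^2\psi,H\psi\rangle+h^2\||\nabla\phi|\psi\|^2$, so its Rayleigh quotient is less than $\Lambda+Ce^{-2c_1/h}$. Use $\phi\mathcal E$ as a trial space for the other operator.
\end{proof}

We next introduce symbols in the tangential variables. Let $\Ac$ be the space of real polynomials in $\sigma\in\R^n$, $\Lambda$, $h^2$ and $\theta$ whose coefficients are smooth functions of $(s,t)\in\R^n\times[0,\infty)$, with all derivatives polynomially bounded. For $q\in\Ac$, let $\hat q$ be the semiclassical Weyl quantisation in $(s,\sigma)$. For each $t$ this is a symmetric differential operator on $\mathcal S(\R^n)$. Thus $B=\hat b$ with $b=\sum_ib_i$ and $b_i=\sigma_i^2+\omega_i^2s_i^2$. We write $T=\hat p$, and a prime denotes $\partial_t$. We assign the weights
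\begin{equation*}
s_i,\sigma_i:\ 1,\qquad t,\Lambda:\ 2,\qquad h:\ 3,\qquad\theta:\ 0.
\end{equation*}
Let $\Ac_w$ consist of the symbols whose Taylor series at the origin contains only monomials of weight at least $w$. By \eqref{eq:taylor}, $p\in\Ac_3$.

Let $f\circ q$ and $\{f,q\}_h$ be the symbols of $\frac12(\hat f\hat q+\hat q\hat f)$ and $\frac ih[\hat f,\hat q]$, and let $\{f,q\}=\partial_\sigma f\cdot\partial_sq-\partial_sf\cdot\partial_\sigma q$. The Moyal expansions of $f\circ q$ and $\{f,q\}_h$ are finite and even in $h$, so both lie in $\Ac$. For $f\in\Ac_v$ and $q\in\Ac_w$ they give
\begin{equation}\label{eq:moyal}
\begin{gathered}
f\circ q-fq\in\Ac_{v+w+2},\qquad\{f,q\}\in\Ac_{v+w-2},\\
\{f,q\}_h-\{f,q\}\in\Ac_{v+w},\qquad\{b,q\}_h=\{b,q\}.
\end{gathered}
\end{equation}

By scaling, a product $Y$ of $j$ factors $s_i$ or $hD_{s_i}$ satisfies $\|Y\psi\|\leq C\|B^{j/2}\psi\|$. Since $h\leq\Lambda^{3/2}$, a $t$-independent polynomial $q$ that is homogeneous of weight $w$ obeys
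\begin{equation}\label{eq:polybound}
\|\hat q\psi\|\leq C\|(\Lambda+B)^{w/2}\psi\|.
\end{equation}
For general $q\in\Ac_w$, move all derivatives to the right. Each commutation trades a pair $s_i\sigma_i$ of weight two for a factor $h$ of weight three. By Taylor's formula, $\hat q$ is then a finite sum of terms $f(s,t)\Lambda^jh^l(hD_s)^\alpha$, where $|f|\leq C(\varrho^v+\varrho^{\tilde v})$ with $\varrho=|s|+t^{1/2}$, $\tilde v\geq v\geq0$ and $v+2j+3l+|\alpha|\geq w$. Consequently,
\begin{equation}\label{eq:symbound}
\|(t+B)^m\psi\|\leq C_m\Lambda^m\text{ for all }m\geq0\quad\Longrightarrow\quad\|\hat q\psi\|\leq C\Lambda^{w/2}.
\end{equation}

We now come to the virial identity. For $r,c,u\in\Ac$, with $u$ independent of $t$, put
\begin{equation*}
\Tc_r(c,u)=(r\circ c)'+r\circ c'-\frac{h^2}{2}c'''+\Big\{r,\,u+\frac12\int_0^t\{r,c\}_h\dd t\Big\}_h .
\end{equation*}

\begin{lemma}\label{lem:virial}
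Suppose that $\psi,\psi',\psi''$ lie in the domain of every power of $t+B$, that $\psi|_{t=0}=0$, and that $h^2\psi''=(\hat r-e)\psi$ with $e\in\R$. If $c|_{t=0}=0$, then
\begin{equation*}
\langle\psi,\widehat{\Tc_r(c,u)}\psi\rangle=2e\langle\psi,\hat c'\psi\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Since $\Tc_{r-e}(c,u)=\Tc_r(c,u)-2ec'$, we may take $e=0$. Let $v=u+\frac12\int_0^t\{r,c\}_h\dd t$, so that $[\hat c,\hat r]=2ih\hat v'$. Write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^n)$, linear in the second entry, and define
\begin{align*}
J_1(t)&=h^2(\psi',\hat c\psi')-h^2\re(\psi',\hat c'\psi)+\big(\psi,(\tfrac{h^2}{2}\hat c''-\widehat{r\circ c})\psi\big),\\
J_2(t)&=2h\im(\psi',\hat v\psi).
\end{align*}
Differentiate and use $h^2\psi''=\hat r\psi$. The terms $(\psi',\hat c'\psi')$ and $\re(\psi',\hat c''\psi)$ cancel, leaving
\begin{align*}
J_1'&=\re(\psi',[\hat c,\hat r]\psi)+\big(\psi,(\tfrac{h^2}{2}\hat c'''-(\widehat{r\circ c})'-\widehat{r\circ c'})\psi\big),\\
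J_2'&=2h\im(\psi',\hat v'\psi)-\big(\psi,\tfrac ih[\hat r,\hat v]\psi\big).
\end{align*}
The first terms on the two lines cancel as well, so $(J_1+J_2)'=-(\psi,\widehat{\Tc_r(c,u)}\psi)$. Now $J_1+J_2$ vanishes at infinity. It also vanishes at $t=0$, because $\psi$ and $c$ do. Integration in $t$ completes the proof.
\end{proof}

The next lemma finds a path whose derivative has the form $\Tc_r(c,u)$, up to an error of high weight.

\begin{lemma}\label{lem:formal}
There are polynomials $c_w,u_w,g_w\in\Ac$, $w\geq3$, homogeneous of weight $w$ and independent of $M$, with the following properties. The polynomials $u_w,g_w$ do not depend on $t$, and
\begin{equation*}
c_w|_{t=0}=0,\qquad\{b,g_w\}=0,\qquad g_w|_{\theta=1}=0.
\end{equation*}
If $c,u,g$ denote their sums over $3\leq w<2M$, then
\begin{equation}\label{eq:homological}
\partial_\theta r-\Tc_r(c,u)\in\Ac_{2M}\quad\text{for every }r\in t+b-\Lambda+\theta p+g+\Ac_{2M}.
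\end{equation}
\end{lemma}

\begin{proof}
We have $r-(t+b-\Lambda)\in\Ac_3$ and $c,u\in\Ac_3$. The operator $\partial_t$ lowers weights by two, and $\int_0^t$ raises them by two. Hence \eqref{eq:moyal} shows that $\partial_\theta r-\Tc_r(c,u)\in\Ac_3$, and that its Taylor component of weight $w<2M$ is
\begin{equation*}
\partial_\theta g_w+f_w-\mathcal Dc_w-\{b,u_w\},\qquad\mathcal D=1+2(t+b-\Lambda)\partial_t-\frac{h^2}{2}\partial_t^3 .
\end{equation*}
Here $f_w$ is a polynomial of weight $w$ that depends only on $p$ and on $c_v,u_v,g_v$ with $v<w$. We make this component vanish by induction on $w$.

The operator $\mathcal D$ preserves weights. If $q$ is independent of $t$ and $j\geq1$, then $\mathcal D(t^jq)$ equals $(2j+1)t^jq$ plus terms of lower degree in $t$. Descending in this degree, we find $c_w$ divisible by $t$ such that $f_w-\mathcal Dc_w$ is independent of $t$.

The operator $\{b,\cdot\}$ is real, and it is diagonal on the monomials in $\sigma_j\pm i\omega_js_j$. The $t$-independent polynomials of weight $w$ are thus the direct sum of its range and its kernel. So we can write
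\begin{equation*}
f_w-\mathcal Dc_w=\{b,u_w\}+f_w^{\mathrm{av}},\qquad\{b,f_w^{\mathrm{av}}\}=0,
\end{equation*}
and we set $g_w=\int_\theta^1f_w^{\mathrm{av}}\dd\theta$.
\end{proof}

We turn this formal path into a path of self-adjoint operators. The operator $\hat g$ commutes with $B$, and $g$ is divisible by $1-\theta$. Apply \eqref{eq:polybound} on each eigenspace of $B$, and use that $x^{w/2}\leq\epsilon x+C_\epsilon x^M$ for $x\geq0$, $\epsilon>0$ and $2<w<2M$. This gives a constant $C_0$ such that
\begin{equation*}
Z_\theta=\hat g+(1-\theta)C_0(\Lambda+B)^M,\qquad0\leq\theta\leq1,
\end{equation*}
satisfies
\begin{equation}\label{eq:Z}
Z_\theta\geq(1-\theta)\big((\Lambda+B)^M-\tfrac14(\Lambda+B)\big).
\end{equation}
For $0\leq\theta<1$ we define
\begin{equation*}
P_\theta=H_0+\theta T+Z_\theta
\end{equation*}
by its quadratic form, which is closed on $\mathcal Q=D(H_0^{1/2})\cap D(B^{M/2})$. By \eqref{eq:T} and \eqref{eq:Z},
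\begin{equation}\label{eq:lower}
P_\theta\geq-h^2\partial_t^2+\tfrac14(t+B-\Lambda),
\end{equation}
so $P_\theta$ has compact resolvent. The symbol of $(\Lambda+B)^M$ lies in $\Ac_{2M}$. Hence $P_\theta-\Lambda=-h^2\partial_t^2+\hat r$ with $r$ as in \eqref{eq:homological}.

\begin{lemma}\label{lem:moments}
Let $0\leq\theta<1$ and let $\psi$ be a normalised eigenfunction of $P_\theta$ with eigenvalue $\lambda\leq2\Lambda$. Then $\|(t+B)^m\psi\|\leq C_m\Lambda^m$ for all $m\geq0$, and $\psi$ satisfies the hypotheses of Lemma \ref{lem:virial} with $e=\lambda-\Lambda$.
\end{lemma}

\begin{proof}
Since $t$ and $B$ commute, we can treat them separately. Let $\phi(t)=e^{\min\{t,t_0\}/\Lambda}$. The energy of $\phi\psi$ equals $\lambda\|\phi\psi\|^2+h^2\|\phi'\psi\|^2$, which is at most $3\Lambda\|\phi\psi\|^2$ because $h^2\leq\Lambda^3$. By \eqref{eq:lower}, $\int(t-13\Lambda)\phi^2|\psi|^2\leq0$. Splitting the integral at $t=14\Lambda$ and letting $t_0\to\infty$ gives $\|e^{t/\Lambda}\psi\|\leq C$.

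For $B$ we first prove regularity. We have $\psi\in\mathcal Q\subset D(B)$ and
\begin{equation*}
(H_0+Z_\theta+\Lambda)\psi=(\lambda+\Lambda-\theta T)\psi .
\end{equation*}
The operator on the left commutes with $B$ and dominates $(1-\theta)B^M$, so its inverse maps $D(B^m)$ into $D(B^{m+M})$. Moreover, $T$ maps $D(B^{m+1})$ into $D(B^m)$. As $M\geq2$, induction gives $B^m\psi\in\mathcal Q$ for all $m\in\N$.

Now fix $m\in\N$ and define $y>0$ by $y^{m+1/2}=\|B^{m+1/2}\psi\|$. By H\"older's inequality, $\|B^l\psi\|\leq y^l$ for $0\leq l\leq m+1/2$. From $P_\theta B^m\psi=\lambda B^m\psi-\theta[B^m,T]\psi$ and \eqref{eq:lower} we get
\begin{equation}\label{eq:y}
y^{2m+1}\leq9\Lambda y^{2m}+4y^m\|[B^m,T]\psi\|.
\end{equation}
We expand $[B^m,T]=\sum_{j=1}^m\binom mj\ad_B^j(T)B^{m-j}$. The symbol of $\ad_B^j(T)$ is $(-ih)^j\{b,\cdot\}^jp$. It has compactly supported coefficients and degree at most $j+2$ in $\sigma$, so
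\begin{equation*}
\|\ad_B^j(T)f\|\leq Ch^j\big(\|f\|+\|B^{1+j/2}f\|\big).
\end{equation*}
For $j=1$ we may replace $\|f\|$ by $\|B^{1/2}f\|$, because $\{b,p\}$ vanishes at $s=\sigma=0$ and $h\leq CB$. Dividing \eqref{eq:y} by $y^{2m+1}$, we obtain
\begin{equation*}
1\leq C\Big(\frac\Lambda y+\frac h{y^{3/2}}+\sum_{j=2}^m\frac{h^j}{y^{j+1}}+\sum_{j=1}^m\frac{h^j}{y^{j/2}}\Big).
\end{equation*}
If $y\geq\Lambda$, each term in the bracket is at most $(\Lambda/y)^{1/2}$, since $h\leq\Lambda^{3/2}\leq1$. Thus $y\leq C\Lambda$, which proves the bounds.

Finally, $h^2\psi''=(\hat r-e)\psi$ lies in the domain of every power of $t+B$. By interpolation, so does $\psi'$.
\end{proof}

We can now compare the two ends of the path. No condition on the $\omega_i$ is needed here.

\begin{proposition}\label{prop:nf}
Let $\mathcal N$ be the restriction of $H_0+\hat g|_{\theta=0}$ to the spectral subspace $\{B\leq2\Lambda\}$. Under \eqref{eq:range},
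\begin{equation*}
N(\mathcal N,\Lambda-C\Lambda^M)\leq N(\Lc_h,\Lambda)\leq N(\mathcal N,\Lambda+C\Lambda^M).
\end{equation*}
\end{proposition}

\begin{proof}
Put $e_j(\theta)=\lambda_j(P_\theta)-\Lambda$ for $\theta<1$, and $e_j(1)=\lambda_j(H_1)-\Lambda$. For $\theta<1$ the forms of $P_\theta$ have a common domain and are polynomial in $\theta$. They form an analytic family of type (B) with compact resolvent. By \cite[Chapter VII, \S\S3--4]{Kato}, $e_j$ is continuous on $[0,1)$ and analytic outside a discrete set, and there
\begin{equation*}
\partial_\theta e_j=\langle\psi,\widehat{\partial_\theta r}\,\psi\rangle
\end{equation*}
for a normalised eigenfunction $\psi$ belonging to $\lambda_j(P_\theta)$.

The function $e_j$ is also continuous at $\theta=1$. Indeed, the forms converge on $C_0^\infty(\R^d_+)$, which is a form core for $H_1$. In the other direction, \eqref{eq:T} and \eqref{eq:Z} give $P_\theta\geq H_1-(1-\theta)(2H_1+\Lambda)$. The min--max principle then gives the claim.

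Suppose that $|e_j(\theta)|\leq\Lambda$. By \eqref{eq:homological}, \eqref{eq:symbound} and Lemmas \ref{lem:virial} and \ref{lem:moments},
\begin{equation*}
\partial_\theta e_j=\langle\psi,\widehat{\Tc_r(c,u)}\psi\rangle+\Oc(\Lambda^M)=2e_j\langle\psi,\hat c'\psi\rangle+\Oc(\Lambda^M).
\end{equation*}
As $c'\in\Ac_1$, it follows that $|\partial_\theta e_j|\leq C(|e_j|+\Lambda^M)$. Gr\"onwall's inequality now gives a constant $C_1$ with the following property, once $\Lambda_0$ is small. If $|e_j|\leq\Lambda^M$ at some point of $[0,1]$, then $|e_j|\leq C_1\Lambda^M<\Lambda$ on all of $[0,1]$.

Hence $|e_j(0)|>C_1\Lambda^M$ implies that $e_j$ keeps its sign and that $|e_j(1)|>\Lambda^M$. Since $e^{-c_1/h}\leq\Lambda^M$, Lemma \ref{lem:loc} yields
\begin{equation*}
N(P_0,\Lambda-C_1\Lambda^M)\leq N(\Lc_h,\Lambda)\leq N(P_0,\Lambda+2C_1\Lambda^M).
\end{equation*}
The operator $P_0$ commutes with $B$. On $\{B>2\Lambda\}$ it is at least $5\Lambda/4$, by \eqref{eq:Z}. On $\{B\leq2\Lambda\}$ it differs from $\mathcal N$ by at most $C_0(3\Lambda)^M$.
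\end{proof}

Under \eqref{eq:NR} the spectrum of $\mathcal N$ is explicit.

\begin{proposition}\label{prop:count}
Assume \eqref{eq:NR}. There is a formal series $F$, independent of $M$ and with $F_2=a+|\beta|$, such that under \eqref{eq:range} the numbers \eqref{eq:nu} satisfy
\begin{equation*}
\#\{\nu_{k,m}<\Lambda-C\Lambda^M\}\leq N(\Lc_h,\Lambda)\leq\#\{\nu_{k,m}<\Lambda+C\Lambda^M\}.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq:NR}, a polynomial in the kernel of $\{b,\cdot\}$ depends on $(s,\sigma)$ only through $b_1,\dots,b_n$. In particular, $g_w=0$ for odd $w$. Give $\Lambda$ degree one, so that degree is half the weight. The Moyal formula gives $b_i\circ b_i^j=b_i^{j+1}-h^2\omega_i^2j^2b_i^{j-1}$. By induction, the quantisation of $b_i^j$ is $\hat b_i^{\,j}$ plus a polynomial in $(\hat b_i,h^2)$ whose terms have degree greater than $j$. Therefore
\begin{equation*}
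\hat g|_{\theta=0}=\tilde g(\hat b_1,\dots,\hat b_n,\Lambda,h^2),
\end{equation*}
where $\tilde g$ is a polynomial whose terms have degree at least two. Its terms of degree less than $M$ do not change when $M$ increases, so they define a formal series $\tilde g_\infty$. Let $F$ be the unique formal solution, without constant term, of
\begin{equation}\label{eq:implicit}
F=a+|\beta|+\tilde g_\infty(\beta,F,h^2).
\end{equation}

The eigenvalues of $\mathcal N$ are $a+|\beta|+\tilde g(\beta,\Lambda,h^2)$, with $a=a_k$, $\beta=\beta(m)$ and $|\beta|\leq2\Lambda$. For small $\Lambda_0$, only indices with $a+|\beta|\leq2\Lambda$ contribute to the counts in Proposition \ref{prop:nf} or in the present statement. For these indices, \eqref{eq:implicit} gives
\begin{equation*}
F_M=a+|\beta|+\tilde g(\beta,F_M,h^2)+\Oc(\Lambda^M).
\end{equation*}
The derivative of $\lambda\mapsto\lambda-\tilde g(\beta,\lambda,h^2)$ lies in $[1/2,2]$ for $|\lambda|\leq4\Lambda$. So for some $\xi\in[1/2,2]$,
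\begin{equation*}
\Lambda-a-|\beta|-\tilde g(\beta,\Lambda,h^2)=\xi(\Lambda-F_M)+\Oc(\Lambda^M).
\end{equation*}
The result now follows from Proposition \ref{prop:nf}.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

We work with the counting function and pass to $\gamma>0$ by
\begin{equation}\label{eq:riesz}
\Tr(\Lc_h-\Lambda)_-^\gamma=\gamma\int_0^\Lambda(\Lambda-E)^{\gamma-1}N(\Lc_h,E)\dd E .
\end{equation}
The same integral transform takes $S_0$ to $S_\gamma$ and $W_0$ to $W_\gamma$. To count lattice points, we use that the $\beta(m)$ are the centres of boxes with sides $2\omega_ih$ which tile $[0,\infty)^n$. Each box has volume $h^n/(n!K_0)$.

\begin{proof}[Proof of part (i)]
Let $a_1\leq\Lambda\leq\mu_0h^{2/3}$ and take $M=2$ in Proposition \ref{prop:nf}. By \eqref{eq:polybound}, $\|\hat g\|\leq C\Lambda^{3/2}\leq Ch$ on $\{B\leq2\Lambda\}$. Thus $N(\Lc_h,\Lambda)$ lies between the two values $N(H_0,\Lambda\pm Ch)$. By the tiling it lies between the two values
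\begin{equation*}
K_0h^{-n}\sum_k(\Lambda-a_k\pm Ch)_+^n .
\end{equation*}
Only boundedly many $k$ contribute, so
\begin{equation*}
|N(\Lc_h,\Lambda)-S_0(h,\Lambda)|\leq Ch^{1-n}(h+\Lambda-a_1)^{n-1}.
\end{equation*}
Both $N$ and $S_0$ vanish for $\Lambda\leq a_1$, and \eqref{eq:riesz} gives the claim for all $\gamma$.
\end{proof}

For the other two parts we need the counting function $\mathfrak n(z)=\#\{k:z_k<z\}$ of the Airy zeros. By \cite[\S9.9(iv)]{DLMF},
\begin{equation*}
z_k=\big(\tfrac{3\pi}{2}(k-\tfrac14)\big)^{2/3}+\Oc(k^{-4/3}).
\end{equation*}
It follows that
\begin{equation}\label{eq:airy}
\mathfrak n(z)=\frac{2}{3\pi}z^{3/2}-\frac14+\mathfrak r(z),\qquad|\mathfrak r(z)|+\Big|\int_0^z\mathfrak r\Big|\leq C .
\end{equation}
Indeed, the errors $\Oc(k^{-4/3})$ are summable, so dropping them changes $\mathfrak n$ by a bounded integrable function. After that, $\mathfrak r=\lfloor x\rfloor-x+\frac12$ with $x=\frac{2}{3\pi}z^{3/2}+\frac14$, and its integral in $z$ converges by Dirichlet's test.

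We also note that
\begin{equation}\label{eq:parab}
L^{\mathrm{cl}}_{\gamma,d}\int_{\Omega_0}(\Lambda-x_1)_+^{\gamma+d/2}\dd x=\frac{K_\gamma}{\pi}\int_0^\Lambda(\Lambda-a)^{\gamma+n}\sqrt a\dd a .
\end{equation}
To see this, substitute $t=x_1-Q(y)$ in the phase space integral. Both sides then equal $(2\pi)^{-d}\int_{t>0}(\Lambda-\xi^2-t-b)_+^\gamma\dd\xi\dd t\dd s\dd\sigma$.

\begin{proof}[Proof of part (ii)]
By \eqref{eq:riesz} it suffices to treat $\gamma=0$, and we may take $M$ to be an integer. Let $\Sigma=\{\vartheta\in[0,\infty)^n:|\vartheta|=1\}$. For $0\leq a\leq2\Lambda$, $|E-\Lambda|\leq\Lambda/2$ and $\vartheta\in\Sigma$, the equation $F_M(a,\rho\vartheta,0)=E$ has a unique small solution $\rho=\rho(a,E,\vartheta)\in\R$. By the implicit function theorem,
\begin{equation}\label{eq:rho}
\rho=E-a+\Oc(\Lambda^2),\qquad\partial_a\rho=-1+\Oc(\Lambda),\qquad\partial_E\rho=1+\Oc(\Lambda).
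\end{equation}
Let $v(a,E)$ be the average of $\rho_+^n$ over $\Sigma$, extended by zero to $a\geq2\Lambda$. Then $v(a,E)/n!$ is the volume of the set of small $\beta\in[0,\infty)^n$ with $F_M(a,\beta,0)<E$.

Assume first that $\Lambda\geq h^{2/3}$. On the box centred at $\beta(m)$ we have $|F_M(a_k,\beta,0)-\nu_{k,m}|\leq Ch$. By Proposition \ref{prop:count}, $N(\Lc_h,\Lambda)$ therefore lies between the two values
\begin{equation*}
K_0h^{-n}\sum_kv\big(a_k,\Lambda\pm C(h+\Lambda^M)\big).
\end{equation*}
There are $\Oc(\Lambda^{3/2}/h)$ non-zero terms, and $|\partial_Ev|\leq C\Lambda^{n-1}$. Hence
\begin{equation}\label{eq:Nv}
N(\Lc_h,\Lambda)=K_0h^{-n}\sum_kv(a_k,\Lambda)+\Oc\big(h^{-d}\Lambda^{n+1/2}(h+\Lambda^M)\big).
\end{equation}

Put $w(a)=v(a,\Lambda)-(\Lambda-a)_+^n$. This function is Lipschitz and vanishes for $a\geq2\Lambda$. By \eqref{eq:rho},
\begin{equation}\label{eq:var}
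\int_0^\infty|\partial_aw|\dd a\leq C\Lambda^{n+1}.
\end{equation}
For $n=1$ we use here that $\rho$ and $\Lambda-a$ have the same sign outside an interval of length $\Oc(\Lambda^2)$. Integration by parts and the boundedness of $\mathfrak r$ in \eqref{eq:airy} give
\begin{equation*}
\sum_kw(a_k)=-\int_0^\infty\partial_aw(a)\,\mathfrak n(ah^{-2/3})\dd a=\frac1{\pi h}\int_0^\infty w(a)\sqrt a\dd a+\Oc(\Lambda^{n+1}).
\end{equation*}
Set $\widetilde W(\Lambda)=\frac{K_0}{\pi}\int_0^\infty w(a)\sqrt a\dd a$, which does not depend on $h$. Then \eqref{eq:Nv} becomes
\begin{equation}\label{eq:almost}
N(\Lc_h,\Lambda)=S_0(h,\Lambda)+h^{-d}\widetilde W(\Lambda)+\Oc\big(h^{-n}\Lambda^{n+1/2}+h^{-d}\Lambda^M\big).
\end{equation}
This also holds for $\Lambda<h^{2/3}$. In that case $N=S_0=0$, and \eqref{eq:var} gives $|\widetilde W(\Lambda)|\leq C\Lambda^{n+5/2}\leq Ch\Lambda^{n+1}$.

It remains to identify $\widetilde W$. Fix $\Lambda\leq\Lambda_0$, multiply \eqref{eq:almost} by $h^d$ and let $h\to0_+$. The limit of $h^dN$ is given by Weyl's law \eqref{eq:weyl}. By \eqref{eq:airy}, the limit of $h^dS_0$ is \eqref{eq:parab} with $\gamma=0$. Since the constant in \eqref{eq:almost} is uniform, $|W_0(\Lambda)-\widetilde W(\Lambda)|\leq C\Lambda^M$.
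\end{proof}

\begin{proof}[Proof of part (iii)]
For $l\geq1$ we have $\sum_k(\mu-z_k)_+^l=l\int_0^\mu(\mu-z)^{l-1}\mathfrak n(z)\dd z$. Inserting \eqref{eq:airy} and integrating by parts, we find
\begin{equation*}
\sum_k(\mu-z_k)_+^l=\frac1\pi\int_0^\mu(\mu-z)^l\sqrt z\dd z-\frac{\mu^l}{4}+\Oc(\mu^{l-1}).
\end{equation*}
Apply this to $S_\gamma$, with $l=\gamma+n$ and $\mu=\Lambda h^{-2/3}$. By \eqref{eq:parab}, the integral cancels the contribution of $\Omega_0$ to $h^{-d}W_\gamma$. The claim follows from part (ii) with $M\geq\gamma+n+1/2+1/\delta$.
\end{proof}

\section{Proof of Theorems \ref{thm:eigen} and \ref{thm:second}}\label{sec:eigen}

Both results follow from Proposition \ref{prop:count}, together with the first two steps of the recursion in Lemma \ref{lem:formal}.

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Write $\lambda_j=\lambda_j(\Lc_h)$, and recall that $\lambda_j>h^{2/3}$. For $\Lambda>\lambda_j$ we have $N(\Lc_h,\Lambda)\geq j$. Letting $\Lambda\downarrow\lambda_j$ in Proposition \ref{prop:count} shows that $\nu_j$ exists and that $\nu_j\leq\lambda_j+C\lambda_j^M$. For $\Lambda=\lambda_j$ we have $N(\Lc_h,\Lambda)<j$, which gives $\nu_j\geq\lambda_j-C\lambda_j^M$.

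Now let $d=2$, with curvature $\kappa(s)$, and put $\varphi(s)=\int_0^s\kappa$. Then $G^{11}=(1-t\kappa(s))^{-2}$ and $\tau_1=\int_0^s\sin\varphi+t\cos\varphi(s)$. The components of $p$ of weights three and four are therefore
\begin{equation*}
p_3=\frac{\kappa_0'}{6}s^3,\qquad p_4=\frac{\kappa_0''-\kappa_0^3}{24}s^4+t\Big(2\kappa_0\sigma^2-\frac{\kappa_0^2}{2}s^2\Big).
\end{equation*}
In Lemma \ref{lem:formal} we have $f_3=p_3$. So $c_3=g_3=0$, and $\{b,u_3\}=p_3$ is solved by
\begin{equation*}
u_3=-\frac{\kappa_0'}{6}\Big(\frac{s^2\sigma}{\kappa_0}+\frac{4\sigma^3}{3\kappa_0^2}\Big).
\end{equation*}
At the next step,
\begin{equation*}
f_4=p_4-\theta\{p_3,u_3\}=p_4-\theta\frac{(\kappa_0')^2}{12}\Big(\frac{s^4}{\kappa_0}+\frac{4s^2\sigma^2}{\kappa_0^2}\Big).
\end{equation*}
For $q$ independent of $t$ we have $tq-\mathcal D(tq/3)=\frac23(\Lambda-b)q$. Thus $f_4^{\mathrm{av}}$ is obtained from $f_4$ by replacing $t$ with $\frac23(\Lambda-b)$ and averaging over the flow of $b$. The averages of $\sigma^2$, $s^2$, $s^4$ and $s^2\sigma^2$ are $b/2$, $b/\kappa_0$, $3b^2/(2\kappa_0^2)$ and $b^2/(4\kappa_0)$. Hence
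\begin{equation*}
g_4|_{\theta=0}=\int_0^1f_4^{\mathrm{av}}\dd\theta=\frac{\kappa_0}{3}(\Lambda-b)b+\Big(\frac{\kappa_0''-\kappa_0^3}{16\kappa_0^2}-\frac{5(\kappa_0')^2}{48\kappa_0^3}\Big)b^2 .
\end{equation*}
Inserting this in \eqref{eq:implicit} gives \eqref{eq:F3}.
\end{proof}

\begin{remark}
If $\partial\Omega$ is a parabola with vertex $X_0$ near that point, then $\kappa_0'=0$ and $\kappa_0''=-3\kappa_0^3$, so $\eta=-\kappa_0/4$. For $d=2$ the leading coefficient of $\widetilde W$ in Section \ref{sec:trace} is proportional to
\begin{equation*}
\int_0^1\Big(\frac{\kappa_0}{3}a(1-a)+\eta(1-a)^2\Big)\sqrt a\dd a=\frac{4(\kappa_0+4\eta)}{105}.
\end{equation*}
It vanishes for the parabola, as it must, since $W_0(\Lambda)=0$ there for small $\Lambda$. This is an independent check on \eqref{eq:F3}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Take $M=3$. By Proposition \ref{prop:count} and \eqref{eq:riesz}, the Riesz mean lies between those of the two families $\nu_{k,m}\pm Ch^2$. Put $y_m=(m-\frac12)\varepsilon$. By \eqref{eq:F3}, on the relevant bounded range of $k$ and $y_m$,
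\begin{equation*}
h^{-2/3}(\nu_{k,m}\pm Ch^2)=z_k+y_m+\varepsilon^2\phi_k(y_m)+\Oc(\varepsilon^4),\qquad\phi_k(y)=\frac{z_ky}{6}+\frac{\eta y^2}{2\kappa_0}.
\end{equation*}
Indices with $z_k\geq\mu$ do not contribute for small $h$. Fix $k$ with $E=E_k>0$. We compare
\begin{equation*}
\sum_m\big(E-y_m-\varepsilon^2\phi_k(y_m)+\Oc(\varepsilon^4)\big)_+^\gamma\quad\text{with}\quad\sum_m(E-y_m)_+^\gamma .
\end{equation*}
Terms with $y_m>E+\varepsilon$ vanish in both sums. At most three terms have $|E-y_m|\leq\varepsilon$, and each changes by $\Oc(\varepsilon^{2\min\{\gamma,1\}})$. Each remaining term changes by
\begin{equation*}
-\gamma(E-y_m)^{\gamma-1}\big(\varepsilon^2\phi_k(y_m)+\Oc(\varepsilon^3)\big).
\end{equation*}
These changes form a Riemann sum, which converges because $(E-y)^{\gamma-1}$ is monotone and integrable on $(0,E)$. Their total is $o(\varepsilon)$ plus
\begin{equation*}
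-\varepsilon\gamma\int_0^E(E-y)^{\gamma-1}\phi_k(y)\dd y=-\varepsilon\Big(\frac{z_kE^{\gamma+1}}{6(\gamma+1)}+\frac{\eta E^{\gamma+2}}{\kappa_0(\gamma+1)(\gamma+2)}\Big).
\end{equation*}

Finally, put $x=E/\varepsilon$. The relation $\zeta(-\gamma,q)-\zeta(-\gamma,q+1)=q^\gamma$ and the Euler--Maclaurin expansion of $\zeta$ for large second argument give
\begin{align*}
\sum_m(E-y_m)_+^\gamma&=\varepsilon^\gamma\big(\zeta(-\gamma,q_k)-\zeta(-\gamma,x+\tfrac12)\big)\\
&=\varepsilon^\gamma\Big(\zeta(-\gamma,q_k)+\frac{x^{\gamma+1}}{\gamma+1}-\frac{\gamma}{24}x^{\gamma-1}+\Oc(x^{\gamma-3})\Big).
\end{align*}
Adding the contributions and summing over $k$ completes the proof.
\end{proof}

\end{document}
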